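# Correspondence and completeness in modal logic: the largest Sahlqvist class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahlqvist's theorem, its extension to inductive formulae, and the algorithm SQEMA give sufficient conditions for a modal formula to be first-order definable and canonical. We determine how far Sahlqvist's theorem can be extended while keeping two of its closure properties.

We introduce the *twin formulae*, defined by two preservation conditions on trees, and prove that they are canonical. Those that satisfy a third condition have computable first-order equivalents. Both classes are decidable, and the first is PSPACE-complete. They contain all inductive formulae, as well as formulae that are not frame-equivalent to any formula on which SQEMA succeeds.

We then prove a converse. Among the classes of polymodal formulae closed under disjunction with positive formulae and substitution of boxed atoms, the *flat* twin formulae form the largest class of canonical formulae. Those satisfying the third condition form the largest class of first-order definable formulae. The corresponding statements hold in tense logic. Thus every correspondence theorem with these closure properties is also a completeness theorem.

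## Introduction

Sahlqvist's theorem [16] gives a syntactic condition under which a modal formula is both *elementary* and *canonical*. Goranko and Vakarelov [11] extended it to the inductive formulae. Conradie, Goranko and Vakarelov [6] replaced the syntactic condition by the success of an algorithm, SQEMA, which uses Ackermann's lemma to reduce its input to a pure hybrid formula. The algorithm ALBA [7] carries this method to non-classical logics. Since elementarity is undecidable [3], no effective condition is exact, and one might expect an endless series of improvements.

We show that there is a last improvement if two features of Sahlqvist's class are to be kept. Call a class of formulae *Sahlqvist-closed* if it is closed under

* disjunction with positive formulae, and
* simultaneous substitution of boxed atoms for variables.

The union of all Sahlqvist-closed classes of canonical formulae is again such a class, and likewise for elementary formulae. We describe both unions and show that they are decidable.

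The description uses *twins*: sibling subtrees of a tree model that have the same underlying frame. Roughly, $\varphi$ is a *twin formula* if a tree refuting $\varphi$ still refutes it when a further twin is added, carrying the intersection of two twins' valuations or a valuation lying between them. It is a *strong* twin formula if intersections of decreasing sequences may be added too. The definition depends on a ranking of the variables, which plays the part of the dependency order of an inductive formula. It is called *flat* when all variables have the same rank.

**Theorem A.** *Every twin formula is locally d-persistent, and every logic axiomatized by twin formulae is determined by an elementary class of frames. Every strong twin formula has a computable local first-order equivalent.*

**Theorem B.** *Being a twin formula is PSPACE-complete, and being a strong twin formula is decidable. Every inductive formula is a strong twin formula for a suitable ranking. There is a flat strong twin formula, in one variable and one modality, whose frames are not definable by any set of formulae on which SQEMA succeeds.*

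**Theorem C.** *In the language with infinitely many modalities, the flat twin formulae form the largest Sahlqvist-closed class of canonical formulae. The flat strong twin formulae form the largest Sahlqvist-closed class of elementary formulae. The second class is properly included in the first.*

We also prove the maximality statements for tense logic, where the two classes contain equivalents of all inductive formulae.

In general, elementary formulae need not be canonical [17], canonical logics need not be determined by elementary classes [10], and canonicity in the countable language does not imply d-persistence [15]. By Theorems A and C, none of these failures can occur throughout a Sahlqvist-closed class: if all its members have the first property of one of these pairs, they all have the second.

Several earlier ideas enter the proofs. The connection between minimal valuations and closure under intersections is due to van Benthem [19], and our first-order equivalents have the form given by his method of substitutions [18]. The map from a saturated model onto a descriptive frame goes back to Fine [9]. The passage from a finite to an infinitary closure property in descriptive frames resembles Venema's proof that additivity axioms are canonical [20] (see also [8]). The closest earlier converses of Sahlqvist's theorem start from the first-order side. Kikot, extending a theorem of Kracht, characterized the correspondents of inductive formulae [13], and he proved a dichotomy for a particular family of first-order conditions [14]. Our method differs from that of [6, 7] in that no variable is solved for. The minimal valuations come from a maximality argument and Craig's interpolation theorem.

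Section 1 fixes notation. Section 2 introduces the twin formulae and the decision procedures, and Section 3 gives examples. Together they prove Theorem B. Theorem A is proved in Section 4 and Theorem C in Section 5. Section 6 lists what remains open.

## 1. Preliminaries

### 1.1. Syntax and semantics

The language has countably many variables and countably many modalities $\Diamond_a,\Box_a$. For standard notions of modal logic and model theory we refer to [1] and [4]. Variable-free formulae count as both positive and negative. A *box-formula* has the form
$$C_0\to\Box_{a_1}(C_1\to\cdots\Box_{a_n}(C_n\to p)\cdots),\qquad n\ge 0,$$
where the *guards* $C_i$ are positive. Its *head* is $p$. It is a *guarded boxed atom* if the guards are variable-free, and a *boxed atom* if they are all $\top$.

Up to semantic equivalence, the negations of *Sahlqvist formulae* are built from negative formulae and boxed atoms by $\wedge$, $\vee$ and diamonds. For *inductive formulae*, box-formulae are allowed in place of boxed atoms, provided the relation "$q$ occurs in a guard of a box-formula with head $p$" is acyclic [6, Section 5].

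We regard a valuation as a set of pairs $(x,p)$, where $x$ is a point and $p$ a variable. Thus $\cap$, $\cup$ and $\subseteq$ apply to valuations. The full valuation is denoted by $\mathbf 1$. Once a formula is fixed, valuations are restricted to its variables.

In a *tree*, each node other than the root has exactly one incoming edge, labelled by one modality, and is reachable from the root. For a tree model $M$, the notation $M\Vdash A$ refers to truth at the root.

Fix finitely many variables and modalities. The *colour* $c$ of a point $x$ is the set of variables true there. Its *$n$-type* is defined by
$$\mathrm{tp}_0(x)=c,\qquad \mathrm{tp}_{n+1}(x)=\bigl(c,\{(a,\mathrm{tp}_n(x')):xR_ax'\}\bigr).$$
There are finitely many $n$-types, each is defined by a formula, and each decides all formulae of modal depth at most $n$. Types are preserved by bounded morphisms, and in particular by unravelling.

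### 1.2. Descriptive frames and canonicity

A general frame is *descriptive* if its admissible sets are the clopen sets of a Stone topology and every successor set is closed. A formula is *locally d-persistent* if its validity at a point of a descriptive frame implies its validity at that point of the underlying Kripke frame.

We call $\varphi$ *canonical* if it is valid in the canonical frame of $\mathbf K\oplus\varphi$ in our countable language. A logic is *elementarily determined* if it is the logic of a first-order axiomatizable class of frames. We use the following standard facts.

* If $\varphi$ is locally d-persistent, then it is canonical. The same holds if $\mathbf K\oplus\varphi$ is elementarily determined [9].
* If a canonical formula is valid in a descriptive frame with countably many admissible sets, then it is valid in the underlying Kripke frame. Indeed, that frame is isomorphic to a generated subframe of the canonical frame.

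We also use the Keisler–Shelah theorem: elementarily equivalent structures have isomorphic ultrapowers.

## 2. Twin formulae

### 2.1. The rules

A *ranking* assigns to each variable a natural number, its *level*. It is *flat* if it is constant. Fix a ranking.

**Definition 2.1.** The following rules apply to valuations on a common frame.

**I. Meet.** $U,V\vdash U\cap V$.

**II. Convexity.** $U,V\vdash Z$, provided that $U\subseteq Z\subseteq V$ and, for some $k$, the valuation $Z$ agrees with $U$ on the levels below $k$ and with $V$ on the levels above $k$.

**III. Limit.** $V_0,V_1,\ldots\vdash\bigcap_iV_i$, provided that $V_0\supseteq V_1\supseteq\cdots$.

For a flat ranking, Convexity requires only $U\subseteq Z\subseteq V$.

Let $M$ be a tree model, $y$ a node of $M$, $a$ a modality, and $P$ a tree frame. For a family $\mathcal V$ of valuations on $P$, let $M[\mathcal V]$ be obtained by attaching to $y$, by an $a$-edge, one copy of $(P,V)$ for each $V$ in $\mathcal V$. These copies are the twins. The notation suppresses $y$, $a$ and $P$.

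**Definition 2.2.** A formula $A$ *admits* a rule if, for all $M,y,a,P$ and every instance $\mathcal V\vdash Z$ of the rule on $P$,
$$M[\mathcal V]\Vdash A\quad\text{implies}\quad M[\mathcal V,Z]\Vdash A .$$
A formula $\varphi$ is a *twin formula* if $\neg\varphi$ admits Meet and Convexity. It is a *strong twin formula* if $\neg\varphi$ admits all three rules.

These notions are invariant under semantic equivalence. As in SQEMA, one may first replace some variables by their negations, since this does not affect validity.

**Lemma 2.3.** *Fix one of the three rules.*

1. *It is admitted by every negative formula, and by every box-formula whose guards contain only variables of lower level than its head.*
2. *The formulae admitting it are closed under $\wedge$, $\vee$ and diamonds.*
3. *If the ranking is flat, they are closed under substitution of guarded boxed atoms.*

*Proof.* (1) Call a formula *invariant* if, at any point of any frame, it is true under the conclusion of an instance of the rule whenever it is true under all the premises. Negative formulae are invariant, because the conclusion is included in a premise.

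A box-formula says that its head holds at the end of every path of a given shape along which its guards hold. If the guards hold along a path under an intersection of valuations, they hold under each of them. This gives invariance for Meet and Limit, and indeed for arbitrary non-empty intersections.

Consider an instance of Convexity at level $k$. If the head has level at most $k$, then the guards have the same extensions under $Z$ and $U$, and $U\subseteq Z$. If the head has a higher level, then it has the same extension under $Z$ and $V$, and guards true under $Z$ are true under $V$. In both cases the box-formula holds under $Z$.

Now let $\mathcal V\vdash Z$ be an instance on $P$. The models $M[\mathcal V,V]$, for $V$ in $\mathcal V$, have the same frame as $M[\mathcal V,Z]$, and their valuations form an instance of the same rule. Each $M[\mathcal V,V]$ is bisimilar to $M[\mathcal V]$. Hence an invariant formula true at a node of $M$ in $M[\mathcal V]$ remains true there in $M[\mathcal V,Z]$.

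(2) The Boolean cases are immediate. For $\Diamond_bA$, take a child of the root witnessing it. Its subtree is unchanged unless it contains $y$, and in that case the hypothesis on $A$ applies.

(3) Let $\sigma$ replace each $p$ by a guarded boxed atom $\beta_p$. Both $\beta_p$ and $\neg\beta_p$ are invariant, so $\beta_p$ has the same truth values on $M$ in $M[\mathcal V]$ and in $M[\mathcal V,Z]$. Recolour $M$ by these values to obtain $M^\sigma$.

For a valuation $V$ on $P$, let $V^\sigma$ interpret $p$ as the extension of $\beta_p$ under $V$. The map $V\mapsto V^\sigma$ preserves inclusions and non-empty intersections. So $\mathcal V^\sigma\vdash Z^\sigma$ is an instance of the rule. Finally, $M[\mathcal V]\Vdash\sigma A$ iff $M^\sigma[\mathcal V^\sigma]\Vdash A$, and likewise with $Z$ added. ∎

**Corollary 2.4.** *Every inductive formula is a strong twin formula for some ranking, and every Sahlqvist formula is a flat one. The flat twin formulae and the flat strong twin formulae are Sahlqvist-closed classes, also closed under $\wedge$, $\vee$ and boxes.*

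*Proof.* Rank the variables of an inductive formula along a linear extension of its dependency relation, and apply Lemma 2.3. The other claims follow from the same lemma with a flat ranking. ∎

### 2.2. The decision procedures

**Theorem 2.5.** *Given a formula and a ranking of its variables, it is PSPACE-complete to decide whether it is a twin formula, and decidable whether it is a strong twin formula. Every failure of Meet or Convexity can be witnessed with $M$ and $P$ finite.*

*Proof.* Let $A$ be the negation of the formula, and let $d$ be its modal depth. Take new variables $p',p'',p'''$ for each $p$. The instances $U,V\vdash Z$ of Meet are exactly the triples obtained from an arbitrary valuation of the new variables by
$$U(p)=p',\qquad V(p)=p'',\qquad Z(p)=p'\wedge p''.$$
The instances of Convexity at level $k$ are obtained in the same way from the following table. It suffices to consider levels $k$ of variables of $A$.

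| level of $p$ | $U(p)$ | $Z(p)$ | $V(p)$ |
|---|---|---|---|
| $<k$ | $p'\wedge p''$ | $p'\wedge p''$ | $p'$ |
| $=k$ | $p'\wedge p''\wedge p'''$ | $p'\wedge p''$ | $p'$ |
| $>k$ | $p'\wedge p'''$ | $p'$ | $p'$ |

Fix one of these triples of substitutions, and write $\psi^U,\psi^V,\psi^Z$ for their results. Treat boxes as defined, and let $q$ be another new variable. Define translations $\psi^-$ and $\psi^+$ that fix variables, commute with Boolean connectives, and satisfy
$$(\Diamond_a\psi)^-=\Diamond_a(\neg q\wedge\psi^-)\vee\Diamond_a\bigl(q\wedge(\psi^U\vee\psi^V)\bigr),$$
$$(\Diamond_a\psi)^+=\Diamond_a(\neg q\wedge\psi^+)\vee\Diamond_a\bigl(q\wedge(\psi^U\vee\psi^V\vee\psi^Z)\bigr).$$

In a tree model, consider the subtrees starting at the first non-root $q$-node of a branch. The formula $A^-$ says that $A$ holds when each of these is replaced by the twins $U,V$. The formula $A^+$ says the same with the twins $U,V,Z$.

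Thus a failure of the rule refutes $A^-\to A^+$ for one of the triples. Conversely, if this implication is not valid, it fails in a finite tree. Adding the third twins one at a time then exhibits a failure of the rule with $M$ and $P$ finite.

The implications have polynomial size, and validity in polymodal $\mathbf K$ is PSPACE-complete [12]. This gives the upper bound.

For hardness, let $b$ and $p$ not occur in $\psi$. If $\psi$ is unsatisfiable, then $\psi\wedge\Box_b\Diamond_bp$ admits all the rules. Otherwise take a tree model of $\psi$ without $b$-edges. Let $P$ be a root with two $b$-children, and let $U$ and $V$ make $p$ true at one child each, a different one in the two cases. Attaching these twins to the root by $b$-edges shows that Meet fails.

For Limit, let $L_n$ be the set of sequences $(t_i)_{i\le\omega}$ of $n$-types realized at the root of a tree by a decreasing sequence $V_0,V_1,\ldots$ and its intersection. Thus $L_0$ consists of the decreasing sequences of colours followed by their intersection. A sequence $(c_i,Y_i)_{i\le\omega}$ is in $L_{n+1}$ iff $(c_i)\in L_0$ and the following holds:

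> for all $i\le\omega$ and $(a,t)\in Y_i$ there is $(t_j)\in L_n$ such that $t_i=t$ and $(a,t_j)\in Y_j$ for all $j\le\omega$.

Necessity is clear, and for sufficiency one attaches a child for each triple $(i,a,t)$. So $L_n$ is effectively definable in the monadic second-order theory of $(\omega,<)$, which is decidable [2]. We can therefore compute all the pairs $(\{t_i:i<\omega\},t_\omega)$ arising from $L_{d-1}$.

Only nodes $y$ of depth less than $d$ matter. The truth of $A$ in $M[\mathcal V]$ and $M[\mathcal V,Z]$ depends only on such a pair, on $a$, on the labels and colours of the path to $y$, and on the labels and types of the subtrees branching off that path. This leaves finitely many cases to check. ∎

## 3. Some examples

All examples in this section use one modality and the flat ranking.

**Example 3.1.** Let $M$ be a single node. The negation of McKinsey's formula, $\Box\Diamond p\wedge\Box\Diamond\neg p$, does not admit Meet. The twins from the hardness proof above show this.

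The negation of Löb's formula, $\Box(\Box p\to p)\wedge\Diamond\neg p$, does not admit Convexity. Take for $P$ a single edge from $x$ to $x'$, and let $U,Z,V$ interpret $p$ as $\emptyset$, $\{x'\}$, $\{x,x'\}$.

**Example 3.2 (beyond SQEMA).** Let $\mathsf{One}$ and $\mathsf{Two}$ say that exactly one, respectively exactly two, of their three arguments are true. The formula
$$\Diamond\,\mathsf{One}(q_1,q_2,q_3)\vee\Box\,\mathsf{Two}(q_1,q_2,q_3)$$
admits all three rules. The first disjunct survives the addition of any twin. If the second holds, only twins attached to the root matter, and their roots have two-element colours. Convexity and Limit then give nothing new, while the intersection of two such colours has one or two elements.

Put $\beta_i=\Box^i(\Box\bot\to p)$ for $i=1,2,3$. By Lemma 2.3,
$$\varphi_0\;=\;\Diamond^4\top\to\Box\neg\mathsf{One}(\beta_1,\beta_2,\beta_3)\wedge\Diamond\neg\mathsf{Two}(\beta_1,\beta_2,\beta_3)$$
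is a flat strong twin formula.

*The frames of $\varphi_0$ are not definable by any set of pure formulae with nominals, inverse modalities and the universal modality.*

To see this, let the frame $B$ have dead ends $u,v$ and points $x_1,x_2,x_3$. For all $i,j\in\{1,2,3\}$ it has a path of length $i-1$ from $x_j$ through new points. The last point of this path sees $u$, and also sees $v$ if $i=j$. So at $x_j$ the formula $\beta_i$ says that $p$ holds at $u$ if $i\ne j$, and at both $u$ and $v$ if $i=j$.

Let $C$ be the quotient of $B$ that identifies $u$ with $v$, and identifies $x_1,x_2,x_3$ together with their corresponding paths. The quotient map is a bounded morphism for both $R$ and $R^{-1}$. For the latter, note that $v$, like $u$, is seen from a path of each length.

Let $F$ consist of infinitely many copies of $B$ and a root that sees all their $x$-points. Let $F'$ be the same with one copy of $B$ replaced by $C$. In both frames only the root satisfies $\Diamond^4\top$.

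Making $p$ true exactly at the copies of $u$ refutes $\varphi_0$ in $F$. In $F'$, under every valuation, no $x$-point satisfies $\mathsf{One}$ and the $x$-point of $C$ does not satisfy $\mathsf{Two}$. Hence $F'\Vdash\varphi_0$.

Suppose a pure formula is refuted in $F$. Its nominals miss some copy of $B$. Collapsing that copy gives a surjective bounded morphism onto $F'$, for $R$ and $R^{-1}$, under which each named point is alone in its fibre. So the formula is refuted in $F'$ too. This proves the claim.

By the correctness theorem of [6, Section 4], a formula on which SQEMA succeeds has the same frames as a conjunction of pure formulae $\langle\mathsf U\rangle\neg\mathsf{pure}$, one for each branch of the execution. Hence no set of such formulae defines the frames of $\varphi_0$. Since SQEMA succeeds on all inductive formulae [6, Section 5], the logic $\mathbf K\oplus\varphi_0$ has no inductive axiomatization.

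**Example 3.3 (Limit is independent).** Put $T=\Box\Diamond p\wedge\Diamond\Box p$ and
$$A=\Box\Diamond\Diamond p\ \vee\ \Diamond(\Diamond\Diamond p\wedge\neg T).$$
The second disjunct admits all the rules by Lemma 2.3. If $M[U,V]$ satisfies only the first, then all children of its root satisfy $T$. Adding a twin preserves $\Diamond\Diamond p$ at the old children.

A twin added at the root satisfies $\Diamond\Diamond p$ as well. For Convexity this holds because $Z\supseteq U$. For Meet, take a child satisfying $\Box p$ under $U$; it satisfies $\Diamond p$ under $V$, and hence under $U\cap V$. So $\neg A$ is a twin formula.

Now let $P$ be a root with children $z_i$, each having children $z_{ij}$, for $i,j<\omega$. Let $V_n$ make $p$ true exactly at the $z_{ij}$ with $\max(i,j)\ge n$. Each $(P,V_n)$ satisfies $T$, and the $V_n$ decrease to the empty valuation. With $M$ a single node, this shows that $A$ does not admit Limit.

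## 4. Correspondence and canonicity of twin formulae

In this section $\varphi$ is a twin formula, $A=\neg\varphi$, and $d$ is the modal depth of $A$. Types refer to the variables and modalities of $A$.

### 4.1. Maximal patterns

For $n$-types $t,t'$ with $n\le d$, write $t\sqsubseteq t'$ if the following holds: in any tree model of $A$, replacing a subtree of $n$-type $t$ at depth $d-n$ by a tree of $n$-type $t'$ gives a model of $A$. The truth of $A$ depends on such a subtree only through its $n$-type. Therefore $\sqsubseteq$ is a preorder, and for $n<d$ it has these properties.

**(P1)** Let $(c,Y)$ be an $(n+1)$-type. Let $\mathcal V\vdash Z$ be an instance, on a tree $P$, of a rule admitted by $A$, with $(a,\mathrm{tp}_n(P,V))\in Y$ for all $V$ in $\mathcal V$. Then
$$(c,Y)\sqsubseteq\bigl(c,\,Y\cup\{(a,\mathrm{tp}_n(P,Z))\}\bigr).$$

**(P2)** Let $t\sqsubseteq t'$ be $n$-types. If $N'$ results from a tree model $N$ by replacing an immediate subtree of type $t$ by one of type $t'$, then $\mathrm{tp}_{n+1}(N)\sqsubseteq\mathrm{tp}_{n+1}(N')$.

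For (P1), attaching the twins $\mathcal V$ to a node of type $(c,Y)$ does not change its type, and the rule then lets us attach $Z$. For (P2), insert $N$ at depth $d-n-1$ and make the replacement there.

A *marked frame* is a frame with a distinguished set of points. Let $\mathcal K$ be the class of all marked frames elementarily equivalent to a given one. Assume that $A$ is satisfiable at a marked point of some member of $\mathcal K$.

**Definition 4.1.** A *pattern* is a finite tree of height at most $d$, over the modalities of $A$, in which each node $y$ of depth $j$ carries a $(d-j)$-type $t_y$. Write $c_y$ for the colour of $t_y$, and put
$$Y_y=\{(a,t_z): z\text{ is an }a\text{-child of }y\}.$$
We require that

1. the type of the root satisfies $A$;
2. distinct children of $y$ contribute distinct pairs to $Y_y$;
3. $t_y\sqsubseteq(c_y,Y_y)$ whenever $y$ has depth less than $d$.

A *placement* in a marked frame is an edge-preserving map $h$ from the pattern to the frame that sends the root to a marked point. A valuation *fits* the placement if, for every node $y$ of depth $j$,

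* $h(y)$ has colour $c_y$, and
* if $j<d$, then $(a,\mathrm{tp}_{d-j-1}(x))\in Y_y$ whenever $a$ occurs in $A$ and $h(y)R_ax$.

Fitting is a first-order property of the valuation and the points $h(y)$.

**Lemma 4.2.** *Every fitting valuation makes $A$ true at the image of the root.*

*Proof.* We show, from the leaves upwards, that $t_y\sqsubseteq\mathrm{tp}(h(y))$, with types taken at the appropriate depth. At depth $d$ the two are equal. At a smaller depth, $\mathrm{tp}(h(y))=(c_y,Y')$ with $Y'\subseteq Y_y$.

Take a tree whose root has colour $c_y$, with one subtree for each pair in $Y'$ and a further subtree of type $t_z$ for each child $z$ of $y$, attached by the corresponding modalities. Its type is $(c_y,Y_y)$. Replace the further subtrees, one at a time, by trees of the types $\mathrm{tp}(h(z))$. Since $h$ preserves edges, the result has type $(c_y,Y')$. By condition 3, the induction hypothesis and (P2),
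$$t_y\sqsubseteq(c_y,Y_y)\sqsubseteq(c_y,Y').$$
At the root, condition 1 now gives the claim. ∎

Given a valuation $V$, a point $x$ and $n\le d$, we form a *$V$-skeleton* of $x$ as follows. Its root carries $\mathrm{tp}_n(x)$ and is placed at $x$. If $n>0$, choose a successor of $x$ for each pair in this type and continue from it with $n-1$. A skeleton satisfies conditions 2 and 3, the latter with equality, and $V$ meets the fitting conditions on it.

By our assumption, some pattern therefore has a placement with a fitting valuation in a member of $\mathcal K$. Condition 2 bounds the size of patterns. **Fix such a pattern $\kappa$ with as many nodes as possible.** From now on all placements are placements of $\kappa$.

**Lemma 4.3.** *For every placement in a member $G$ of $\mathcal K$, the fitting valuations are closed under Meet and Convexity. If $A$ admits Limit, they are closed under all non-empty intersections.*

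*Proof.* Let $\mathcal V\vdash Z$ be an instance of Meet or Convexity on $G$ whose premises fit. Then $Z$ gives each $h(y)$ the colour $c_y$. Suppose $Z$ does not fit.

For every node $y$ of depth less than $d$, consider the pairs $(a,s)\notin Y_y$ such that $s$ is the $Z$-type of some $a$-successor $x$ of $h(y)$. For each such pair choose one $x$, and attach a $Z$-skeleton of $x$ to $y$ by an $a$-edge. At least one node is added.

Unravelling $G$ at $x$ gives an instance of the rule on a tree. Its premises have types $t$ with $(a,t)\in Y_y$, and its conclusion has type $s$. By repeated use of (P1), condition 3 continues to hold at $y$. So we have a larger pattern, placed in $G$, which $Z$ fits. This contradicts the choice of $\kappa$.

Now let $Z=\bigcap\mathcal V$ for an arbitrary non-empty family $\mathcal V$ of fitting valuations. By the first part we may assume that $\mathcal V$ is closed under finite intersections. The same argument applies once we produce, for each $x$, an instance of Limit with the required types.

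Take a countable elementary substructure $(G_0,\mathcal V_0,\in,Z)$ of the two-sorted structure $(G,\mathcal V,\in,Z)$ containing $x$. Restriction to $G_0$ preserves the types of $x$ under $Z$ and under the members $V_0,V_1,\ldots$ of $\mathcal V_0$. On $G_0$, the valuations $V_0\cap\dots\cap V_i$ belong to $\mathcal V_0$ and decrease to $Z$. Unravelling $G_0$ at $x$ gives the instance. ∎

The next lemma takes the place of Ackermann's lemma. It says that whether a set can be removed from a fitting valuation does not depend on the valuation.

**Lemma 4.4 (Removal Lemma).** *Let $\mathfrak M$ be a first-order structure, possibly with further sorts, whose marked frame is in $\mathcal K$ and which has constants naming a placement. Let $k$ be a level and $D$ a definable valuation of the variables of level below $k$. In any model of $\mathrm{Th}(\mathfrak M)$, call a valuation* suitable *if it fits and agrees with $D$ below $k$. Let $E(\bar z)$ be a definable family of sets of pairs $(x,p)$ with $p$ of level $k$.*

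*Then there is a formula $\iota(\bar z)$ in the language of $\mathfrak M$ such that, in every model of $\mathrm{Th}(\mathfrak M)$ and for every suitable $V$,*
$$\iota(\bar z)\quad\Longleftrightarrow\quad V\setminus E(\bar z)\ \text{fits}.$$

*Proof.* Let $V,V'$ be suitable, put $E=E(\bar z)$, and suppose that $V\setminus E$ fits. By Lemma 4.3, so does $U=(V\setminus E)\cap V'$. We have
$$U\subseteq V'\setminus E\subseteq V',$$
and the middle valuation agrees with $U$ below $k$ and with $V'$ above $k$. So it fits too.

Treat $V$ and $V'$ as two lists of new predicate symbols. Let $S(V)$ express suitability, and let $\chi(V,\bar z)$ express that $V\setminus E(\bar z)$ fits. By compactness, for some $\tau\in\mathrm{Th}(\mathfrak M)$,
$$\tau\wedge S(V)\wedge\chi(V,\bar z)\ \models\ S(V')\to\chi(V',\bar z).$$
A Craig interpolant $\iota(\bar z)$ contains neither $V$ nor $V'$, and has the required property. ∎

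### 4.2. First-order equivalents

**Theorem 4.5.** *Every strong twin formula has a local first-order equivalent, which can be computed from it.*

*Proof.* Suppose $A$ is satisfiable at a point $w$ of a frame $F$. Mark $w$ alone, and let $\mathcal K$ and $\kappa$ be as above. Choose $G\in\mathcal K$ and a placement $h$ in $G$ that has a fitting valuation. We show by induction on $k$ that some fitting valuation is definable from the points $h(y)$ on all levels below $k$.

Given one, let $D$ be its part below $k$. The intersection $U$ of all suitable valuations is suitable by Lemma 4.3. For each $p$ of level $k$, apply Lemma 4.4 with $E(z)=\{(z,p)\}$ to obtain $\iota_p(z)$. Since $U$ is the least suitable valuation, $U\setminus\{(z,p)\}$ fits iff $(z,p)\notin U$. So $\neg\iota_p$ defines $U(p)$, which completes the induction.

For a list $\bar\theta(v,\bar z)$ of formulae of the frame language, one for each variable of $A$, put
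$$\alpha_{\bar\theta}(x)=\exists\bar z\ \mathrm{ST}(A,x)[\bar\theta/\bar P],$$
where $\mathrm{ST}$ is the standard translation. By Lemma 4.2, some $\alpha_{\bar\theta}$ holds at the marked point of $G$. By elementary equivalence it holds at $w$ in $F$.

Thus every model of $\mathrm{ST}(A,x)$ satisfies some $\alpha_{\bar\theta}(x)$. By compactness, $\mathrm{ST}(A,x)$ implies a finite disjunction $\alpha(x)$ of these formulae. Conversely, each of them implies that $A$ is satisfiable at $x$. So $\neg\alpha$ is a local equivalent of $\varphi$. Such an $\alpha$ is found by enumerating first-order proofs. ∎

### 4.3. Canonicity

Without Limit there may be no least fitting valuation. Instead we make a fitting valuation admissible one level at a time, passing to an elementary extension at each step.

**Theorem 4.6.** *Let $(F,\mathbb W)$ be a descriptive frame and $W_0$ any set of its points. Suppose $A$ is satisfiable at a marked point of some marked frame elementarily equivalent to $(F,W_0)$. Then $A$ is true at some point of $W_0$ under an admissible valuation.*

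*Proof.* Let $\mathcal K$ be determined by $(F,W_0)$, and fix $\kappa$. Let $\mathfrak X$ be the two-sorted structure $(F,W_0,\mathbb W,\in)$. In any structure elementarily equivalent to $\mathfrak X$, we identify elements of the second sort with sets of points and call them admissible. A *$k$-set* is a tuple of admissible sets indexed by the variables of level $k$, regarded as a set of pairs $(x,p)$.

Let $\mathfrak X'$ be an elementary extension of $\mathfrak X$ that is saturated in an infinite cardinality greater than $|\mathfrak X|$. Write $c'$ for the extension in $\mathfrak X'$ of $c\in\mathbb W$. For a point $x'$ of $\mathfrak X'$, the sets $c$ with $x'\in c'$ form an ultrafilter of $\mathbb W$. Let $\mathrm{st}(x')$ be the unique point of $F$ in their intersection. Then:

**(S1)** $\mathfrak X\preceq\mathfrak X'$, the map $\mathrm{st}$ is a bounded morphism fixing the points of $\mathfrak X$, and $\mathrm{st}^{-1}(c)=c'$ for every admissible $c$ of $\mathfrak X$.

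**(S2)** For each point $x$ of $\mathfrak X$ there is an admissible set $b$ of $\mathfrak X'$ with $x\in b\subseteq\mathrm{st}^{-1}(x)$.

**(S3)** If a formula $\iota$ with parameters from $\mathfrak X$ defines there a non-empty family of $k$-sets closed under binary unions, then some $b$ satisfying $\iota$ in $\mathfrak X'$ includes $c'$ for every $c$ in the family.

We check the bounded morphism conditions. If $x'R_ay'$, then $\mathrm{st}(x')\in\Diamond_ac$ for every admissible $c$ containing $\mathrm{st}(y')$. As successor sets are closed, $\mathrm{st}(x')R_a\mathrm{st}(y')$. If $\mathrm{st}(x')R_ay$, then the conditions $x'R_av$ and $v\in c'$, for admissible $c\ni y$, are finitely satisfiable. A point realizing them is mapped to $y$.

Properties (S2) and (S3) also follow from saturation. For (S2), realize the conditions $x\in b$ and $b\subseteq c'$ for admissible $c\ni x$. For (S3), realize $\iota(b)$ together with the conditions $c'\subseteq b$.

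All three properties are expressed by sets of first-order sentences about the triple $(\mathfrak X,\mathfrak X',\mathrm{st})$. They therefore hold in all its ultrapowers.

*Claim. For each $k$ there are $\mathfrak M\equiv\mathfrak X$, a placement in $\mathfrak M$, and a fitting valuation $V$ that is admissible on all levels below $k$.*

For $k=0$, take a placement with a fitting valuation in some $G\in\mathcal K$. By the Keisler–Shelah theorem, an ultrapower of $G$ is isomorphic to the marked frame of an ultrapower of $\mathfrak X$. The placement and the valuation lift to it.

Assume the claim for $k$. By the same theorem, after taking an ultrapower of all the data, we may suppose that $\mathfrak M$ is an ultrapower of $\mathfrak X$. It is then part of a triple $(\mathfrak M,\mathfrak M',\mathrm{st})$ satisfying (S1)–(S3).

Name by constants the placement and the admissible sets that $V$ assigns below $k$. Apply Lemma 4.4 to the family of all $k$-sets, obtaining a formula $\iota(b)$. The lemma applies in both $\mathfrak M$ and $\mathfrak M'$. The valuation $V$ is suitable in $\mathfrak M$, and by (S1) the valuation $V'=\mathrm{st}^{-1}(V)$ is suitable in $\mathfrak M'$.

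Let $\mathcal I$ be the family defined by $\iota$ in $\mathfrak M$. It consists of the $k$-sets $b$ for which $V\setminus b$ fits. So it contains $\emptyset$ and, by Meet, is closed under binary unions.

Every pair $(x,p)\notin V$ with $p$ of level $k$ lies in a member of $\mathcal I$. Indeed, (S2) gives a $k$-set $b$ of $\mathfrak M'$ that contains $(x,p)$ and is disjoint from $V'$. Then $V'\setminus b=V'$ fits, so
$$\mathfrak M'\models\exists b\,\bigl(\iota(b)\wedge(x,p)\in b\bigr).$$
The same holds in $\mathfrak M$, since $\mathfrak M\preceq\mathfrak M'$.

Now choose $b$ for $\mathcal I$ by (S3). As $\iota(b)$ holds, $V'\setminus b$ fits. If $(x',p)\notin V'$ and $p$ has level $k$, then $(\mathrm{st}(x'),p)$ lies in some $c\in\mathcal I$, and so $(x',p)\in c'\subseteq b$. Hence on level $k$ the valuation $V'\setminus b$ is exactly the complement of $b$, which is admissible. Its lower levels are admissible by (S1). This proves the claim for $k+1$, with $\mathfrak M'$ in place of $\mathfrak M$.

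Take $k$ above all levels occurring in $A$. By Lemma 4.2, some $\mathfrak M\equiv\mathfrak X$ satisfies the first-order sentence saying that admissible sets make $A$ true at a marked point. So does $\mathfrak X$. ∎

**Proof of Theorem A.** Taking $W_0=\{w\}$ in Theorem 4.6 gives local d-persistence.

Let $L$ be axiomatized by twin formulae, possibly with different rankings. Apply Theorem 4.6 to the canonical general frame of $L$, with every point marked. It shows that every frame elementarily equivalent to the canonical frame validates $L$. This elementary class contains the canonical frame, so it determines $L$. The last assertion is Theorem 4.5. ∎

## 5. Maximality results

### 5.1. A test formula

Let $\varphi$ be any formula, with variables $p_1,\ldots,p_m$, and put $A=\neg\varphi$. Take a variable $r$ and distinct new modalities $e,g_1,\ldots,g_m,s_1,\ldots,s_m$. Define
$$\varphi^\sharp=\Bigl(\varphi\ \vee\ \Box_e\bot\ \vee\ \Diamond_e\bigwedge_i\Box_{s_i}p_i\Bigr)\bigl[\Box_{g_1}r/p_1,\ldots,\Box_{g_m}r/p_m\bigr].$$
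Every Sahlqvist-closed class containing $\varphi$ contains $\varphi^\sharp$.

Let $F$ be a tree with root $w$, not using the new modalities. A *solution* is a valuation on $F$ making $A$ true at $w$. Let $\mathcal G$ and $\mathcal S\neq\emptyset$ be families of valuations on $F$. The frame $F(\mathcal G,\mathcal S)$ extends $F$ by a point for each member of either family, with the new edges
$$xR_{g_i}G\iff(x,p_i)\notin G,\qquad wR_eS,\qquad SR_{s_i}x\iff(x,p_i)\in S,$$
for $x\in F$, $G$ in $\mathcal G$ and $S$ in $\mathcal S$.

Given a valuation of $r$, the formulae $\Box_{g_i}r$ define on $F$ the valuation
$$V_r=\bigcap\{G\text{ in }\mathcal G: r\text{ is false at }G\},$$
where the empty intersection is $\mathbf 1$. Every point other than $w$ satisfies $\Box_e\bot$. Therefore:

**(†)** $\varphi^\sharp$ is refuted iff $V_r$ is a solution that includes no member of $\mathcal S$.

In the rest of this section the ranking is flat. Suppose $A$ fails to admit a rule, so that
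$$M[\mathcal V]\Vdash A,\qquad M[\mathcal V,Z]\nVdash A$$
for an instance $\mathcal V\vdash Z$ on a tree $P$. Then $Z\notin\mathcal V$. We may assume that $M$ and $P$ use only modalities of $A$. For Meet and Convexity we take them finite, by Theorem 2.5. For Limit we take them countable, by the Löwenheim–Skolem theorem.

For a set $I$, let $F_I$ be the frame of $M[\mathcal V]$ with further copies $P_i$ of $P$, for $i\in I$, attached to $y$ by $a$-edges. If $f$ assigns to each $i\in I$ a valuation on $P$, let $[f]$ be the valuation that agrees with $M[\mathcal V]$ on its frame and with $f(i)$ on $P_i$. By bisimulation:

**(‡)** If $f$ takes values in $\mathcal V\cup\{Z\}$, then $[f]$ is a solution iff $Z$ is not a value of $f$.

We use two families of valuations on $F_I$.

* For Meet and Limit, $\mathcal G_I$ consists of the valuations $G_{j,V}=[f]$, for $j\in I$ and $V\in\mathcal V$, where $f(j)=V$ and $f(i)=\mathbf 1$ for $i\ne j$.
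* For Convexity, with $U\subseteq Z\subseteq V$ and $I$ linearly ordered, $\mathcal H_I$ consists of the valuations $H_j=[f]$, for $j\in I$, where $f(i)$ is $V$, $Z$ or $U$ according as $i<j$, $i=j$ or $i>j$. The $H_j$ increase with $j$, and none of them is a solution.

### 5.2. Necessity of the rules

**Lemma 5.1.** *If the frames of $\varphi^\sharp$ are closed under elementary equivalence, then $A$ admits all three rules.*

*Proof.* Suppose Meet or Limit fails. Then $\mathcal V$ has no least member, and $\mathcal V\cup\{Z\}$ is closed under non-empty intersections.

Let $\mathcal S$ consist of all solutions on $F_\omega$ that are intersections of subfamilies of $\mathcal G_\omega$. It contains $[f]$ for every $f\in\mathcal V^\omega$. Moreover, any member of $\mathcal S$ included in such an $[f]$ has the form $[g]$ with values of $g$ in $\mathcal V\cup\{Z\}$, and hence, by (‡), in $\mathcal V$.

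By (†), $F_\omega(\mathcal G_\omega,\mathcal S)$ validates $\varphi^\sharp$. Take a countable elementary substructure containing $F_\omega$ and $\mathcal G_\omega$. It has the form $F_\omega(\mathcal G_\omega,\mathcal S_0)$ with $\mathcal S_0=\{S_0,S_1,\ldots\}$ non-empty.

If $S_i=[g]$ with $g\in\mathcal V^\omega$, choose $f(i)\in\mathcal V$ not including $g(i)$. Otherwise choose $f(i)\in\mathcal V$ arbitrarily. Then $[f]$ is a solution of the form $V_r$ and includes no $S_i$. So the substructure refutes $\varphi^\sharp$, a contradiction.

Suppose Convexity fails, and consider the frames $F_I(\mathcal H_I,\{\mathbf 1\})$. For $I=\omega$, every $V_r$ is $\mathbf 1$ or some $H_j$, so $\varphi^\sharp$ is valid.

For $I=\omega+\mathbb Z$, intersect the $H_j$ over the part $\mathbb Z$. The result is $[f]$, where $f$ is $V$ on $\omega$ and $U$ on $\mathbb Z$. This is a solution, and it differs from $\mathbf 1$ because $U\subsetneq V$. So $\varphi^\sharp$ is refuted.

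The orders $\omega$ and $\omega+\mathbb Z$ are elementarily equivalent. Winning strategies in their Ehrenfeucht–Fraïssé games lift to the two frames: when $j$ is matched with $j'$, match $H_j$ with $H_{j'}$ and each point of $P_j$ with its copy in $P_{j'}$. The remaining points are matched with themselves. So the two frames are elementarily equivalent, again a contradiction. ∎

**Lemma 5.2.** *If $\varphi^\sharp$ is canonical, then $A$ admits Meet and Convexity.*

*Proof.* Suppose one of the two rules fails. We construct a descriptive frame with countably many admissible sets that validates $\varphi^\sharp$, while its Kripke frame does not. By Section 1.2 this suffices.

Let $I=\omega\cup\{\infty\}$ with the order topology, and put $\infty+n=\infty$. Each frame below consists of finitely many single points and finitely many *columns* indexed by $I$. A column is either the set of copies of one point of $P$, or an $I$-indexed family of valuations. Give each column the topology of $I$, isolate the single points, and take the clopen sets as admissible.

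In both constructions, every relation is a finite union of products of clopen sets and of relations $i=j+n$ or $i\ge j+n$ between two columns. These relations and their converses have closed successor sets, and their diamonds preserve clopen sets. So the general frames are descriptive, even when the converse relations are added.

*Convexity fails.* Use $F_I(\mathcal H_I,\{\mathbf 1\})$, with $H_\infty$ redefined as $[f]$, where $f$ is $V$ on $\omega$ and $f(\infty)=U$. The $H_j$ still increase. Between the column of a point $x\in P$, indexed by $i$, and the column of the $H_j$, the relation associated with a variable $p$ is

* empty if $(x,p)\in U$;
* $i\ge j+1$ if $(x,p)\in Z\setminus U$;
* $i\ge j$ if $(x,p)\in V\setminus Z$;
* total otherwise.

A non-empty clopen subset of $I$ has a finite least element. So for admissible $r$, the valuation $V_r$ is $\mathbf 1$ or $H_j$ with $j$ finite, and $\varphi^\sharp$ holds. Making $r$ false only at $H_\infty$ gives a solution different from $\mathbf 1$, and refutes $\varphi^\sharp$.

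*Meet fails.* Here $\mathcal V=\{U,V\}$, with $U$ and $V$ incomparable. Let $U^j$ be the valuation that is $U$ on $P_j$ and empty elsewhere, and define $V^j$ likewise. Use $F_I(\mathcal G_I,\mathcal S)$, where $\mathcal S$ consists of the two single points $V^0$ and $U^1$ and the three columns
$$U^j\cup V^j,\qquad U^j\cup V^{j+2},\qquad V^j\cup U^{j+2}\qquad(j\in I).$$

Suppose an admissible valuation of $r$ refutes $\varphi^\sharp$. Then $V_r\ne\mathbf 1$. So $V_r=[f]$, where $f$ is eventually constant and takes values in $\{\mathbf 1,U,V,Z\}$. The first column excludes the value $\mathbf 1$, and then (‡) excludes $Z$. The other members of $\mathcal S$ force
$$f(0)=U,\qquad f(1)=V,\qquad f(j+2)=f(j).$$
This is impossible for an eventually constant function. So the descriptive frame validates $\varphi^\sharp$.

In the Kripke frame, let $f$ be $V$ on the odd numbers and $U$ elsewhere. Then $[f]$ is a solution of the form $V_r$ that includes no member of $\mathcal S$. So $\varphi^\sharp$ is refuted. ∎

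**Theorem 5.3.** *For every formula $\varphi$, the following are equivalent:*

* *(a) $\varphi$ is a flat twin formula;*
* *(b) $\varphi^\sharp$ is locally d-persistent;*
* *(c) $\mathbf K\oplus\varphi^\sharp$ is elementarily determined;*
* *(d) $\varphi^\sharp$ is canonical.*

*The following are also equivalent:*

* *(a′) $\varphi$ is a flat strong twin formula;*
* *(b′) $\varphi^\sharp$ has a local first-order equivalent;*
* *(c′) the frames of $\varphi^\sharp$ are closed under elementary equivalence.*

*Proof.* By Corollary 2.4, properties (a) and (a′) pass from $\varphi$ to $\varphi^\sharp$. So Theorem A gives (b) and (c) from (a), and (b′) from (a′). Each of (b) and (c) implies (d), and (b′) implies (c′). Lemmas 5.2 and 5.1 give the remaining implications. ∎

**Proof of Theorem C.** The two classes are Sahlqvist-closed by Corollary 2.4. Their members are canonical, respectively elementary, by Theorem A. If $\varphi$ belongs to any Sahlqvist-closed class of canonical, respectively elementary, formulae, then so does $\varphi^\sharp$, and Theorem 5.3 applies. The inclusion is proper by Example 3.3. ∎

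In particular, for $A$ as in Example 3.3, the twin formula $(\neg A)^\sharp$ is canonical but not elementary.

### 5.3. Maximality in tense logic

Now let the modalities come in pairs $a,a^{-1}$, interpreted in *tense frames* by converse relations, and let $\mathbf K_t$ be the minimal tense logic. Every inductive formula is frame-equivalent to a conjunction of Sahlqvist tense formulae ([5, Lemma 31]; compare [11]). So here the largest Sahlqvist-closed classes cover the inductive formulae as well.

For a tree $T$, let $T^c$ be its closure under converses.

**Lemma 5.4.** *From a tense formula $\varphi$ one can compute a formula $\varphi^\circ$ such that $T\Vdash\varphi^\circ$ iff $T^c\Vdash\varphi$ for all tree models $T$. The two formulae are equivalent in all tense models.*

*Proof.* Let $d$ be the depth of $\varphi$. Take types over its variables, its modalities and their inverses. Suppose $T_1$ and $T_2$ have the same $d$-type.

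Link two nodes of the same depth $j\le d$ if the paths leading to them have the same labels and their $i$-th nodes have the same $(d-i)$-type for all $i\le j$. Linked nodes have the same colour. From linked nodes of depth less than $d$, every step to a parent or child is matched by a step to a linked node. So $T_1^c$ and $T_2^c$ agree on $\varphi$.

Let $\varphi^\circ$ be the disjunction of the formulae defining those $d$-types for which a finite representative $T$ has $T^c\Vdash\varphi$. This proves the first assertion.

If $T$ is the unravelling of a tense model $N$ at $w$, the projection is a bounded morphism into $N$ from both $T$ and $T^c$. This gives the second assertion. ∎

**Theorem 5.5.** *Theorem 5.3 holds for $\mathbf K_t$ and tense frames, with $\varphi^\circ$ in place of $\varphi$ in (a) and (a′). Hence the largest Sahlqvist-closed class of canonical, respectively elementary, tense formulae consists of those that are $\mathbf K_t$-equivalent to a flat twin formula, respectively a flat strong twin formula. Both classes are decidable.*

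*Proof.* Choose the auxiliary modalities of $\varphi^\sharp$ from distinct new pairs. By Lemma 5.4, $\varphi^\sharp$ is $\mathbf K_t$-equivalent to $(\varphi^\circ)^\sharp$. The axioms for converses are Sahlqvist formulae. So Theorem A gives the implications from (a) and (a′) as before.

Conversely, suppose $\neg\varphi^\circ$ fails to admit a rule. Build the frames of Lemmas 5.1 and 5.2 for $\varphi^\circ$, and close them under converses. By Lemma 5.4, the valuations refuting $\varphi$ at the root of $F_I^c$ are exactly the solutions on $F_I$. Adding converses preserves the elementary equivalences in Lemma 5.1, and the frames in Lemma 5.2 remain descriptive. So both proofs apply to $\varphi^\sharp$.

Finally, the formulae $\mathbf K_t$-equivalent to flat twin formulae form a Sahlqvist-closed class of canonical formulae. If $\varphi$ belongs to any such class, then $\varphi^\circ$ is a flat twin formula by the above. So this class is the largest one, and membership is decided by applying Theorem 2.5 to $\varphi^\circ$. The elementary case is the same. ∎

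## 6. Concluding remarks and further work

**Non-flat rankings.** Theorem A holds for every ranking, but maximality has been proved only for the flat one. The inductive formulae are not Sahlqvist-closed, since identifying variables can create a dependency cycle. They come under our maximality results through their tense equivalents. We do not know the largest classes when only substitutions that keep distinct variables distinct are allowed.

**A fixed number of modalities.** Theorems A and B apply to formulae of the basic modal language. Theorem C uses spare modalities, and we make no maximality claim for classes confined to one modality.

**Computation.** The canonicity test for twin formulae needs only a prover for $\mathbf K$. Our test for Limit and our computation of first-order equivalents are not efficient. It would be useful to have rewriting rules in the style of SQEMA that construct the interpolants of Lemma 4.4 directly. By Example 3.2, their output language must be richer than the pure formulae.
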